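\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathscr{L}}
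\newcommand{\sd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\title[Extreme values in the local Weyl law]{Extreme values of the remainder in the local Weyl law on arithmetic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that at CM points of any arithmetic hyperbolic surface, the remainder in the local Weyl law is $\Omega_{\pm}\big(\lambda^{1/2}\exp(c\sqrt{\log\lambda\,\log\log\log\lambda/\log\log\lambda})\big)$ for every $c<1$. We also obtain the corresponding result for short spectral windows.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of results}}

The spectral function of a hyperbolic surface records how the mass of its eigenfunctions accumulates at given points. Let $\Gamma\subset\SL_{2}(\RR)$ be a lattice containing $-I$, and let $\Delta\geq0$ be the Laplacian of $\Gamma\backslash\HH$. For $\lambda\geq0$, we write $e(\lambda;z,z')$ for the kernel of the spectral projection of $\Delta$ onto $[0,\frac14+\lambda^{2}]$. If the quotient is compact and $\{\varphi_{j}\}$ is a real orthonormal basis of eigenfunctions with eigenvalues $\mu_{j}$, then
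\[
e(\lambda;z,z')=\sum_{\mu_{j}\leq1/4+\lambda^{2}}\varphi_{j}(z)\varphi_{j}(z').
\]
If there are cusps, the Eisenstein series contribute as well. Let $\nu$ be the number of $\gamma\in\Gamma/\{\pm I\}$ with $\gamma z'=z$, and define the remainder $R(\lambda)=R(\lambda;z,z')$ by
\[
e(\lambda;z,z')=\frac{\nu}{4\pi}\lambda^{2}+R(\lambda).
\]
The local Weyl law of Avakumovi\'c, Levitan, and H\"ormander \cite{Hor} gives $R(\lambda)\ll\lambda$. On closed surfaces, B\'erard \cite{Be} improved this by a factor $\log\lambda$.

Our subject is the opposite question of how large $R(\lambda)$ must become. Jakobson and Polterovich \cite{JP} proved that on a closed hyperbolic surface
\begin{equation}\label{JPbound}
R(\lambda)=\Omega\big(\lambda^{1/2}(\log\lambda)^{1/2-\epsilon}\big)
\end{equation}
for every $\epsilon>0$, both on and off the diagonal. For the remainder in the count of eigenvalues, it has long been known that arithmetic surfaces are special. Selberg obtained the bound $\Omega(\lambda^{1/2}/\log\lambda)$ for quaternion groups, while the bound for general surfaces is only logarithmic; see \cite{He}. His argument uses the exponentially large multiplicities in the length spectrum. The distances $\dist(z,\gamma z')$, which govern $R(\lambda)$, do not have such multiplicities. For example, the equation $2\cosh\dist(i,\gamma i)=n$ has $O(n^{\epsilon})$ solutions $\gamma\in\SL_{2}(\ZZ)$. We show that the local remainder is nevertheless exceptionally large on every arithmetic surface: the logarithm in \eqref{JPbound} can be replaced by a factor of the same shape as the largest known values of $|\zeta(\frac12+it)|$.

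Let $F\subset\RR$ be a totally real number field of degree $d$. Let $B$ be a quaternion algebra over $F$ that is split at the given real place and ramified at the other real places, and fix an embedding $B\subset M_{2}(\RR)$. Let $\cO$ be a maximal order of $B$, and let $\cO^{1}$ be its group of elements of reduced norm one. The lattice $\Gamma$ is \emph{arithmetic} if it is commensurable with a group $\cO^{1}$ of this kind. We do not assume that $\Gamma$ is a congruence group. A point of $\HH$ is a \emph{CM point} if it is fixed by a non-central element of $B^{\times}$ with positive determinant. These points are dense, and for $\SL_{2}(\ZZ)$ they are the imaginary quadratic points. Put
\[
\sL(T)=\sqrt{\frac{\log T\,\log\log\log T}{\log\log T}}.
\]

\begin{theorem}\label{T1}
Let $\Gamma$ be arithmetic, and let $z,z'$ be CM points, not necessarily distinct. For each choice of sign, we have as $T\to\infty$
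\[
\sup_{T^{1/4}\leq\lambda\leq T}\Big\{\pm\frac{R(\lambda)}{\sqrt{\lambda}}\Big\}\geq\exp\big((1+o(1))\sL(T)\big).
\]
In particular, $R(\lambda)=\Omega_{\pm}\big(\lambda^{1/2}\exp(c\sL(\lambda))\big)$ for every $c<1$.
\end{theorem}

These large values already occur as increments of $R$ over short intervals. When $z=z'$, the increment $R(\lambda+h)-R(\lambda)$ is the amount by which the spectral mass at $z$ in the window $(\lambda,\lambda+h]$ exceeds its expected value.

\begin{theorem}\label{T2}
Let $\Gamma,z,z'$ be as in Theorem \ref{T1}. For each choice of sign, we have as $T\to\infty$, uniformly for $T^{-1/8}\leq h\leq1$,
\[
\sup_{T^{1/4}\leq\lambda\leq T}\Big\{\pm\frac{R(\lambda+h)-R(\lambda)}{\sqrt{\lambda}}\Big\}\geq h\exp\big((1+o(1))\sL(T)\big).
\]
\end{theorem}

For windows of length $h=(\log T)^{-A}$ with $A\geq0$ fixed, the factor $h$ is absorbed by the term $o(1)$. Both theorems are unconditional. They are lower bounds only, and the true order of $R(\lambda)$ remains unknown.

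The proofs use Soundararajan's resonance method \cite{So}, in the version with long resonators due to Aistleitner \cite{Ai} and to Bondarenko and Seip \cite{BS}. Our resonator is an analogue over $F$ of those in \cite{BS} and in the work of de la Bret\`eche and Tenenbaum \cite{BT}, who proved that $\max_{t\leq T}|\zeta(\frac12+it)|\geq\exp((\sqrt2+o(1))\sL(T))$. Resonating the square of a long sum, as we do, is familiar from the study of character sums \cite{Hou}, \cite{BT}. Mili\'cevi\'c \cite{Mi} used resonators built from Hecke operators to show that individual eigenfunctions can be as large as $\exp(c\sqrt{\log\lambda/\log\log\lambda})$ at CM points. The resulting jumps of $R$ are far smaller than $\lambda^{1/2}$, and our argument uses no Hecke operators.

The trace formula expresses $R(t)/\sqrt t$ through sums of $e^{-it\dist(z,\gamma z')}$ with positive coefficients. The obstacle is that these coefficients are not multiplicative, and the frequencies are not logarithms of integers. At CM points, however, $\cosh\dist(z,\gamma z')$ is a fixed multiple of an integer $n(\gamma)$ of $F$. Once $n(\gamma)\gg\sqrt T$, the distance equals $\log n(\gamma)$ plus a constant, with an error $O(1/T)$. We show that multiplicativity can then be dispensed with, since it is enough to know how often $n(\gamma)$ is divisible by a small ideal. The restriction $n(\gamma)\gg\sqrt T$ leaves room for a resonator with only $\sqrt T$ terms. This is why our constant is $1$ rather than $\sqrt2$.

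Section \ref{S2} shows that a one-sided bound for the remainder controls a sum over the orbit of $z'$. Section \ref{S3} bounds this sum from below in terms of an arbitrary resonator. In Section \ref{S4} we choose the resonator and deduce both theorems. Implied constants may depend on $\Gamma$, $z$, and $z'$ throughout.

\section{\textbf{A relationship between the remainder and sums over an orbit}}\label{S2}

In this section, $\Gamma$ is any lattice and $z,z'$ are any points. Write $r_{\gamma}=\dist(z,\gamma z')$. Comparison of areas gives
\begin{equation}\label{orbit}
\#\{\gamma\in\Gamma:r_{\gamma}\leq r\}\ll e^{r}.
\end{equation}
Fix a nonnegative function $w_{1}\in C_{c}^{\infty}((0,1))$ that is not identically zero. For large $T$ and a number $\ell$ with
\begin{equation}\label{ell}
\tfrac12\log T\leq\ell\leq\tfrac12\log T+3,
\end{equation}
we put $X=e^{\ell}$ and $w(u)=w_{1}(u-\ell)$, and define
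\[
D(t)=\sum_{\gamma\in\Gamma}c_{\gamma}e^{-itr_{\gamma}},\qquad c_{\gamma}=\frac{w(r_{\gamma})}{r_{\gamma}\sqrt{\sinh r_{\gamma}}}.
\]
Here $c_{\gamma}=0$ whenever $w(r_{\gamma})=0$.

\begin{proposition}\label{P1}
Let $G(\lambda)$ be either $R(\lambda)$, or $(R(\lambda+h)-R(\lambda))/h$ with $T^{-1/8}\leq h\leq1$. Suppose that for one choice of sign and some $M\geq1$,
\begin{equation}\label{onesided}
\pm G(\lambda)\leq M\sqrt{\lambda}\qquad(T^{1/4}\leq\lambda\leq T).
\end{equation}
Then there is an $\ell$ satisfying \eqref{ell} such that
\begin{equation}\label{Dlarge}
D(t)\ll M\qquad(2T^{1/4}\leq|t|\leq T/2)
\end{equation}
and
\begin{equation}\label{Dsmall}
\int_{|t|\leq2T^{1/4}}|D(t)|^{2}\sd t\ll\sqrt T.
\end{equation}
\end{proposition}

We write $\widehat g(s)=\int g(u)e^{isu}\sd u$ and recall Selberg's pre-trace formula; see \cite{He} or \cite[Chapters 1 and 7]{Iw}. If $g\in C_{c}^{\infty}(\RR)$ is even and $H=\widehat g$, then
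\begin{equation}\label{pretrace}
\sum_{\mu_{j}\leq1/4}H(s_{j})\varphi_{j}(z)\varphi_{j}(z')+\int_{(0,\infty)}H(s)\sd e(s;z,z')=\nu k(0)+\frac12\sum_{\substack{\gamma\in\Gamma\\ r_{\gamma}>0}}k(r_{\gamma}).
\end{equation}
The first sum is finite, $\mu_{j}=\frac14+s_{j}^{2}$ with $s_{j}\in i[0,\frac12]$, and
\[
k(r)=-\frac{1}{\sqrt2\,\pi}\int_{r}^{\infty}\frac{g'(u)\sd u}{\sqrt{\cosh u-\cosh r}},\qquad
k(0)=\frac{1}{2\pi}\int_{0}^{\infty}H(s)s\tanh(\pi s)\sd s.
\]

Choose $r_{0}>0$ smaller than every nonzero distance between points of $\Gamma z\cup\Gamma z'$. Fix a real even function $v\in C_{c}^{\infty}((-r_{0},r_{0}))$ such that $\widehat v\geq0$ on $\RR$ and $\widehat v\geq1$ on $[-1,1]$. A multiple of the convolution square of a narrow bump has these properties. We extend $R$ to negative arguments by $R(-\lambda)=-R(\lambda)$.

\begin{lemma}\label{L21}
For $t\geq1$ and $s\in\RR$, we have $R(t+s)-R(t)\ll(1+|s|)(t+|s|)$.
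\end{lemma}

\begin{proof}
For $t\geq0$, apply \eqref{pretrace} at $(z,z)$ with $g(u)=2v(u)\cos(tu)$, so that $H(s)=\widehat v(s-t)+\widehat v(s+t)$. The sum over $\gamma$ vanishes, the sum over $j$ is $O(1)$, and $k(0)\ll1+t$. Hence $e(t+1;z,z)-e(t;z,z)\ll1+t$, and the same holds at $z'$. By the Cauchy--Schwarz inequality, the total variation of $e(\,\cdot\,;z,z')$ on $[t,t+1]$ is $O(1+t)$. The lemma follows by summing over unit intervals.
\end{proof}

For $\psi\in C_{c}^{\infty}(\RR)$, we may therefore define
\[
I(t;\psi)=\int_{-\infty}^{\infty}R(t+s)\widehat\psi(s)\sd s.
\]

\begin{lemma}\label{L22}
For $t\geq1$, we have $I(t;v)\ll1$, $R(t)\ll t$, and
\begin{equation}\label{Iw}
I(t;w)=-e^{-i\pi/4}\sqrt{\frac{t}{8\pi}}\,D(t)+O\Big(1+\sqrt{X/t}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be $v$ or $w$. We use \eqref{pretrace} with the smooth even function
\[
g(u)=\frac{\psi(u)e^{-itu}-\psi(-u)e^{itu}}{iu},
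\]
for which $H'(s)=\widehat\psi(s-t)-\widehat\psi(-s-t)$. Since $|\widehat w|=|\widehat{w_{1}}|$ on $\RR$, we have $H\ll1$ on $\RR$ in both cases. On the segment $i[0,\frac12]$, integration by parts gives $H'\ll t^{-2}$ if $\psi=v$, and $H'\ll\sqrt X\,t^{-2}$ if $\psi=w$. This bounds the sum over $j$. Moreover,
\[
k(0)=\int_{0}^{\infty}H(s)\sd\Big(\frac{s^{2}}{4\pi}\Big)+O(1),\qquad
\int_{(0,\infty)}H\sd R=-I(t;\psi)+O(1),
\]
where the second formula follows by partial integration. Thus
\begin{equation}\label{Igeom}
I(t;\psi)=-\frac12\sum_{r_{\gamma}>0}k(r_{\gamma})+
\begin{cases}O(1)&\text{if }\psi=v,\\ O(1+\sqrt X\,t^{-2})&\text{if }\psi=w.\end{cases}
\end{equation}
For $\psi=v$ the sum vanishes, so $I(t;v)\ll1$. By Lemma \ref{L21}, we also have $I(t;v)=R(t)\int\widehat v+O(t)$. Hence $R(t)\ll t$.

Now let $\psi=w$. If $a$ is supported in $[\ell,\ell+1]$ and $\|a\|_{C^{2}}\ll1$, then uniformly for $r>0$,
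\begin{equation}\label{abel}
\int_{r}^{\infty}\frac{a(u)e^{-itu}\sd u}{\sqrt{\cosh u-\cosh r}}
=e^{-i\pi/4}\sqrt{\frac{\pi}{t}}\,\frac{a(r)e^{-itr}}{\sqrt{\sinh r}}+O\big(X^{-1/2}t^{-3/2}\big).
\end{equation}
This is trivial for $r\geq\ell+1$, and it follows from two integrations by parts for $r\leq\ell-1$. In the remaining range, put $u=r+x$ and use
\[
\cosh u-\cosh r=2\sinh(r+x/2)\sinh(x/2).
\]
The integral becomes $e^{-itr}\int_{0}^{\infty}x^{-1/2}b(x)e^{-itx}\sd x$, where $b$ vanishes for $x\geq2$, $\|b\|_{C^{2}}\ll X^{-1/2}$, and $b(0)=a(r)/\sqrt{\sinh r}$. The standard endpoint expansion
\[
\int_{0}^{\infty}x^{-1/2}b(x)e^{-itx}\sd x=e^{-i\pi/4}\sqrt{\pi/t}\;b(0)+O\big(t^{-3/2}\|b\|_{C^{2}}\big)
\]
then gives \eqref{abel}.

For $u>0$, we have $g'(u)=-\{t\,w(u)/u+i(w(u)/u)'\}e^{-itu}$. Applying \eqref{abel} to both terms, we find that
\[
k(r)=e^{-i\pi/4}\sqrt{\frac{t}{2\pi}}\,\frac{w(r)e^{-itr}}{r\sqrt{\sinh r}}+O\big((Xt)^{-1/2}\big).
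\]
Since $k(r)=0$ for $r\geq\ell+1$, formula \eqref{Iw} follows from \eqref{orbit} and \eqref{Igeom}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
By \eqref{orbit}, we have $D(t)\ll\sqrt X$ for all $t$. For $t\geq1$, the bound $R(\lambda)\ll1+|\lambda|$ gives $I(t;w)\ll t$, and hence $D(t)\ll\sqrt t+\sqrt X/t$ by \eqref{Iw}. As $|D|$ is even and $X\asymp\sqrt T$, this proves \eqref{Dsmall} for every $\ell$ satisfying \eqref{ell}.

We next choose $\ell$ and a function $\psi$. If $G=R$, take $\ell=\frac12\log T$ and $\psi=w$. In the other case, the real zeros of $e^{-ihu}-1$ are at least $2\pi$ apart. For one of the two values $\ell=\frac12\log T$ and $\ell=\frac12\log T+3$, the interval $[\ell,\ell+1]$ is therefore at distance at least $1$ from all of them. Take this $\ell$, and put
\[
\psi(u)=\frac{h\,w(u)}{e^{-ihu}-1}.
\]
The denominator is $\gg h$ on the support of $w$, so each derivative of $\psi$ is bounded uniformly in $h$ and $T$. In both cases,
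\begin{equation}\label{IG}
I(t;w)=\int_{-\infty}^{\infty}G(t+s)\widehat\psi(s)\sd s,\qquad\widehat\psi(s)\ll(1+|s|)^{-10}.
\end{equation}

Let $2T^{1/4}\leq t\leq T/2$ and $|t'-t|\leq t/4$. Since $1/h\leq T^{1/8}\leq\sqrt t$, Lemma \ref{L22} gives
\begin{equation}\label{Gcrude}
G(s)\ll\sqrt t\,(1+|s|),\qquad\int_{-\infty}^{\infty}G(s)\widehat v(s-t')\sd s\ll\sqrt t.
\end{equation}
By \eqref{onesided}, the function $2M\sqrt t\mp G$ is nonnegative on $[t/2,2t]$. Consequently,
\[
\int_{t'-1}^{t'+1}\big(2M\sqrt t\mp G(s)\big)\sd s\leq\int_{t/2}^{2t}\big(2M\sqrt t\mp G(s)\big)\widehat v(s-t')\sd s\ll M\sqrt t.
\]
In the last step we extended the integral to $\RR$, using \eqref{Gcrude} and the rapid decay of $\widehat v$. It follows that $\int_{t'-1}^{t'+1}|G|\ll M\sqrt t$. We insert this into \eqref{IG} for $|s|\leq t/4$, and use the first bound of \eqref{Gcrude} for $|s|>t/4$. This gives $I(t;w)\ll M\sqrt t$. Now \eqref{Iw} yields $D(t)\ll M+\sqrt X/t\ll M$, which is \eqref{Dlarge}.
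\end{proof}

\section{\textbf{Resonance method}}\label{S3}

From now on, $\Gamma$ is arithmetic and $z,z'$ are CM points. Gothic letters denote nonzero fractional ideals of $F$, the letter $\fp$ is reserved for prime ideals, and $\Nm$ is the absolute norm. For a finitely supported function $f$ on the fractional ideals, we write $\|f\|^{2}=\sum_{\fm}|f(\fm)|^{2}$. This section is devoted to the following bound.

\begin{proposition}\label{P2}
There are a number $\eta>0$ and an integral ideal $\fb$, depending only on $\Gamma,z,z'$, such that the following holds for all large $T$. Let $\cP$ be a set of prime ideals $\fp\nmid\fb$ of norm at most $T^{\eta}$, with
\[
\sum_{\fp\in\cP}\frac{1}{\Nm\fp}\leq\frac14.
\]
Let $\cD$ be the set of squarefree products of members of $\cP$ whose norm is at most $T^{\eta}$. Let $f\geq0$ be a nonzero function supported on at most $\sqrt T$ fractional ideals, and put
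\[
\cS(f)=\frac{1}{\|f\|^{2}}\sum_{\fd\in\cD}\sum_{\fm}\frac{f(\fm)f(\fm\fd)}{\sqrt{\Nm\fd}}.
\]
If $G$ and $M$ satisfy the hypotheses of Proposition \ref{P1}, then
\[
M\gg(\log T)^{-(d+3)/2}\,\cS(f).
\]
\end{proposition}

\subsection{Preliminaries}

Put $\Gamma_{1}=\cO^{1}$, $\Gamma_{0}=\Gamma\cap\Gamma_{1}$, and $m=[\Gamma_{1}:\Gamma_{0}]$. Choose $g_{z}\in\SL_{2}(\RR)$ with $g_{z}i=z$, and let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The trace-free part of a non-central element of $B$ fixing $z$ is a nonzero real multiple of $g_{z}Jg_{z}^{-1}$. After multiplying it by a suitable rational integer, and doing the same for $z'$, we obtain elements
\[
\omega=\sqrt{\delta}\,g_{z}Jg_{z}^{-1},\qquad\omega'=\sqrt{\delta'}\,g_{z'}Jg_{z'}^{-1}
\]
of $\cO$, with reduced norms $\delta,\delta'>0$. For $\gamma\in\Gamma_{1}$, define
\[
n(\gamma)=-\tr(\omega\gamma\omega'\gamma^{-1}).
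\]
This is an algebraic integer of $F$. For $g\in\SL_{2}(\RR)$, the number $-\tr(JgJg^{-1})$ is the sum of the squares of the entries of $g$, which is $2\cosh\dist(i,gi)$. At the other real places of $F$, the reduced norm of $B$ is positive definite, and the Cauchy--Schwarz inequality applies. Therefore
\begin{equation}\label{ngamma}
n(\gamma)=2\sqrt{\delta\delta'}\cosh r_{\gamma},\qquad|\sigma(n(\gamma))|\leq2\sqrt{\sigma(\delta\delta')}
\end{equation}
for every embedding $\sigma\neq\mathrm{id}$ of $F$.

Let $\fb$ be the product of the primes that ramify in $B$, divide $\delta\delta'$, or lie above a rational prime $p\leq2m+3$. The arithmetic input for Proposition \ref{P2} is the following estimate.

\begin{proposition}\label{P3}
There are $\eta_{0}>0$ and $Z\asymp X$ such that, for all squarefree integral ideals $\fd$ coprime to $\fb$,
\[
\sum_{\substack{\gamma\in\Gamma_{0}\\ \fd\mid n(\gamma)}}w(r_{\gamma})=Z\prod_{\fp\mid\fd}\beta(\fp)+O\big((\Nm\fd)^{3}X^{1-\eta_{0}}\big),
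\]
where the numbers $\beta(\fp)$ satisfy
\begin{equation}\label{beta}
\frac{1}{\Nm\fp}\Big(1-\frac{2}{\Nm\fp}\Big)\leq\beta(\fp)\leq\frac{2}{\Nm\fp}.
\end{equation}
\end{proposition}

For such $\fd$, the ring $\cO/\fd\cO$ is the product of the rings $M_{2}(\FF_{\Nm\fp})$ with $\fp\mid\fd$. Reduction gives a homomorphism
\[
\Gamma_{1}\longrightarrow\mathcal G_{\fd}=\prod_{\fp\mid\fd}\SL_{2}(\FF_{\Nm\fp}).
\]
We denote its kernel by $\Gamma_{1}(\fd)$, and put $\Gamma_{0}(\fd)=\Gamma_{0}\cap\Gamma_{1}(\fd)$. We use three known facts.
\begin{enumerate}
\item[(a)] The homomorphism is surjective, by strong approximation \cite[Chapter 28]{Vo}.
\item[(b)] On the orthogonal complement of the constants, the spectrum of $\Gamma_{1}(\fd)\backslash\HH$ lies in $[\frac{3}{16},\infty)$. This is Selberg's theorem \cite{Se} for $\SL_{2}(\ZZ)$. In general it follows from the work of Gelbart and Jacquet \cite{GJ} and the Jacquet--Langlands correspondence \cite{JL}.
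\item[(c)] For odd $q\geq5$, every nontrivial complex representation of $\SL_{2}(\FF_{q})$ has dimension at least $(q-1)/2$.
\end{enumerate}
By (c) and the choice of $\fb$, every representation of $\mathcal G_{\fd}$ of dimension at most $m$ is trivial.

The next lemma transfers (a) and (b) to $\Gamma_{0}$. Much more general expansion theorems are known \cite{SV}, but this case has a short proof. The use of (c) in it goes back to Sarnak and Xue \cite{SX}.

\begin{lemma}\label{L31}
For squarefree $\fd$ coprime to $\fb$, the group $\Gamma_{0}$ maps onto $\mathcal G_{\fd}$. The nonzero spectrum of $\Gamma_{0}(\fd)\backslash\HH$ is bounded below by a positive constant independent of $\fd$.
\end{lemma}

\begin{proof}
The image of $\Gamma_{0}$ has index at most $m$. The permutation representation on its cosets is therefore trivial, so the index is one.

Put $Y=\Gamma_{0}(\fd)\backslash\HH$ and $Y_{1}=\Gamma_{1}(\fd)\backslash\HH$, and let $A=\area(Y_{1})$. The covering $Y\to Y_{1}$ has degree $m$. We claim that if $\theta>0$ is small in terms of $m$, then the spectral subspace of $L^{2}(Y)$ belonging to $[0,\theta]$ has dimension at most $m$.

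Suppose that it contains a space $U$ of real functions with $\dim U=m+1$. For a unit vector $\varphi\in U$ and $x\in Y_{1}$, put
\[
\varphi^{*}(x)=\Big(\sum_{y\mapsto x}\varphi(y)^{2}\Big)^{1/2}.
\]
Then $\|\varphi^{*}\|_{2}=1$ and $\|\nabla\varphi^{*}\|_{2}^{2}\leq\|\nabla\varphi\|_{2}^{2}\leq\theta$. By (b), the function $\varphi^{*}$ is within $\epsilon=\sqrt{16\theta/3}$ of a nonnegative constant in $L^{2}(Y_{1})$. It is thus within $2\epsilon$ of $A^{-1/2}$. Hence
\begin{equation}\label{net}
0.9\leq\sqrt A\,\varphi^{*}(x)\leq1.1
\end{equation}
outside a set of area at most $400\epsilon^{2}A$.

The unit sphere of $U$ has a $\frac14$-net with at most $9^{m+1}$ points. If $400\cdot9^{m+1}\epsilon^{2}<1$, there is an $x$ with $m$ preimages at which \eqref{net} holds for every point of the net. The linear map $U\to\RR^{m}$ given by $\varphi\mapsto(\sqrt A\,\varphi(y))_{y\mapsto x}$ then has norm at most $1.1\cdot\frac43<\frac32$. It sends every unit vector to a vector of length at least $0.9-\frac38>0$, so it is injective. This is impossible, and the claim follows.

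The group $\Gamma_{0}/\Gamma_{0}(\fd)\cong\mathcal G_{\fd}$ acts on this spectral subspace, and the action is trivial because the dimension is at most $m$. All of the spectrum of $Y$ in $[0,\theta]$ therefore comes from the fixed surface $\Gamma_{0}\backslash\HH$, on which $0$ is an isolated simple eigenvalue.
\end{proof}

\begin{lemma}\label{L32}
For $\fp\nmid\fb$, let $\beta(\fp)$ be the proportion of $\gamma\in\SL_{2}(\FF_{\Nm\fp})$ for which $\tr(\omega\gamma\omega'\gamma^{-1})=0$. Then \eqref{beta} holds.
\end{lemma}

\begin{proof}
Put $q=\Nm\fp$. The centralizer of $\omega'$ in $\operatorname{GL}_{2}(\FF_{q})$ is a torus on which the determinant is surjective. Hence $\gamma\omega'\gamma^{-1}$ is uniformly distributed over the matrices of trace $0$ and determinant $\delta'$, and there are $q(q-1)$ or $q(q+1)$ of these. Since $\det\omega\neq0$ and $q$ is odd, the determinant is a nondegenerate quadratic form on the plane $\{x:\tr x=\tr(\omega x)=0\}$. It represents $\delta'\neq0$ in $q-1$ or $q+1$ ways. Thus
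\[
\frac{q-1}{q(q+1)}\leq\beta(\fp)\leq\frac{q+1}{q(q-1)},
\]
which implies \eqref{beta}.
\end{proof}

\subsection{Proof of Proposition \ref{P3}}

Put
\[
V=2\pi\int_{0}^{\infty}w(r)\sinh r\sd r,\qquad Z=\frac{2V}{\area(\Gamma_{0}\backslash\HH)},
\]
so that $Z\asymp X$. The condition $\fd\mid n(\gamma)$ depends only on the image of $\gamma$ in $\mathcal G_{\fd}$, and $|\mathcal G_{\fd}|\leq(\Nm\fd)^{3}$. By Lemmas \ref{L31} and \ref{L32}, it suffices to show that
\begin{equation}\label{coset}
\sum_{\gamma\in\Gamma_{0}(\fd)}w(r_{\gamma\gamma_{0}})=\frac{Z}{|\mathcal G_{\fd}|}+O(X^{1-\eta_{0}})
\end{equation}
uniformly in $\fd$ and $\gamma_{0}\in\Gamma_{0}$. We use the usual smoothing argument; compare \cite{EM}.

Assume first that $\fd\neq(1)$. Then $-I\notin\Gamma_{0}(\fd)$, and $Y=\Gamma_{0}(\fd)\backslash\HH$ has area $\frac12|\mathcal G_{\fd}|\area(\Gamma_{0}\backslash\HH)$. Let $\mathcal W$ be the operator on $L^{2}(Y)$ with kernel $\sum_{\gamma\in\Gamma_{0}(\fd)}w(\dist(x,\gamma y))$. At the point $s(1-s)$ of the spectrum, with $\frac12\leq\operatorname{Re}s\leq1$, it acts by the scalar
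\[
2\pi\int_{0}^{\infty}w(r)P_{-s}(\cosh r)\sinh r\sd r.
\]
The Legendre function satisfies $P_{-s}(\cosh r)\ll(1+r)e^{-(1-\operatorname{Re}s)r}$ there. So $\mathcal W$ multiplies constants by $V$, and by Lemma \ref{L31} it has norm $O(X^{1-3\eta_{0}})$ on their orthogonal complement, for some fixed $\eta_{0}>0$.

Take the normalized indicator functions of the discs of radius $\epsilon=X^{-\eta_{0}}$ about $z$ and $\gamma_{0}z'$, and let $\chi,\chi'$ be their periodizations on $Y$. Both have integral $1$. Their $L^{2}$-norms are $O(1/\epsilon)$ uniformly, because $\Gamma_{0}(\fd)\subset\Gamma$ and the centres lie in two fixed orbits of $\Gamma$. Hence
\[
\langle\mathcal W\chi',\chi\rangle=\frac{V}{\area(Y)}+O(X^{1-3\eta_{0}}\epsilon^{-2}).
\]
On the other hand, $w'$ is bounded, so by \eqref{orbit} this inner product differs from the left side of \eqref{coset} by $O(\epsilon X)$. This proves \eqref{coset}. For $\fd=(1)$ the argument is the same, with the factor $2$ in $Z$ coming from the pairs $\pm\gamma$.
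\qed

\subsection{Proof of Proposition \ref{P2}}

Put $\eta=\eta_{0}/20$, and take $\ell$ from Proposition \ref{P1}.

We first attach a frequency to each fractional ideal. Fix a set of representatives of the ideal classes of $F$. Given $\fm$, let $\fc$ be the representative for which $\fm\fc$ is principal. By Dirichlet's unit theorem, we can choose a generator $\alpha_{\fm}>0$ of $\fm\fc$ such that $|\sigma(\alpha_{\fm})|\asymp1$ for all $\sigma\neq\mathrm{id}$. Following \cite{BS}, we merge nearby frequencies and define the resonator
\[
P(t)=\sum_{j\in\ZZ}\rho_{j}e^{-itj/T},\qquad
\rho_{j}=\Big(\sum_{j\leq T\log\alpha_{\fm}<j+1}f(\fm)^{2}\Big)^{1/2}.
\]
With $\Phi(t)=\max\{0,1-2|t|/T\}$, we estimate
\[
\mathcal I=\int_{-\infty}^{\infty}|D(t)P(t)|^{2}\Phi(t)\sd t
\]
from above and from below.

Parseval's identity gives $\int_{-\pi T}^{\pi T}|P|^{2}=2\pi T\|f\|^{2}$. At most $\sqrt T$ of the $\rho_{j}$ are nonzero, so $|P(t)|^{2}\leq\sqrt T\|f\|^{2}$ for all $t$. From \eqref{Dlarge}, \eqref{Dsmall}, and $M\geq1$, we obtain
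\begin{equation}\label{upper}
\mathcal I\ll M^{2}T\|f\|^{2}.
\end{equation}

For the lower bound, we expand the square:
\[
\mathcal I=\sum_{\gamma,\gamma'\in\Gamma}c_{\gamma}c_{\gamma'}\sum_{j,j'}\rho_{j}\rho_{j'}\,\widehat\Phi\Big(r_{\gamma}-r_{\gamma'}+\frac{j-j'}{T}\Big).
\]
The function $\widehat\Phi(\xi)=\frac T2\big(\frac{\sin(T\xi/4)}{T\xi/4}\big)^{2}$ is nonnegative, and it is at least $T/4$ for $|\xi|\leq2/T$. We may therefore discard any terms we like. Consider the pairs $(\gamma,\fm)$ with $\gamma\in\Gamma_{0}$ and $c_{\gamma}f(\fm)>0$, and write $(\gamma,\fm)\sim(\gamma',\fm')$ if
\[
n(\gamma)\fm=n(\gamma')\fm'\quad\text{and}\quad n(\gamma)\alpha_{\fm}=n(\gamma')\alpha_{\fm'}.
\]
When $c_{\gamma}>0$, it follows from \eqref{ngamma} and \eqref{ell} that
\[
0\leq\log\frac{n(\gamma)}{\sqrt{\delta\delta'}}-r_{\gamma}=\log(1+e^{-2r_{\gamma}})\leq\frac1T.
\]
Hence, if $(\gamma,\fm)\sim(\gamma',\fm')$ and the ideals $\fm,\fm'$ contribute to $\rho_{j},\rho_{j'}$, then
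\[
\Big|r_{\gamma}-r_{\gamma'}+\frac{j-j'}{T}\Big|\leq\frac2T.
\]
For fixed $\gamma,\gamma'$, each of $\fm,\fm'$ determines the other. By the Cauchy--Schwarz inequality, the sum of $f(\fm)f(\fm')$ over the equivalent pairs with given $\gamma,\gamma',j,j'$ is at most $\rho_{j}\rho_{j'}$. We conclude that
\begin{equation}\label{classes}
\mathcal I\geq\frac T4\sum_{\mathcal C}\Big(\sum_{(\gamma,\fm)\in\mathcal C}c_{\gamma}f(\fm)\Big)^{2},
\end{equation}
where $\mathcal C$ runs over the equivalence classes.

Few classes share the same ideal $\fk=n(\gamma)\fm$. Indeed, $\fk$ determines the ideal class of $\fm$, and hence the ideal generated by $n(\gamma)\alpha_{\fm}$. The number $n(\gamma)$ is a nonzero algebraic integer, so \eqref{ngamma} gives
\[
X^{-1}\ll|\sigma(n(\gamma)\alpha_{\fm})|\ll1\qquad(\sigma\neq\mathrm{id}).
\]
By the unit theorem, an ideal has $O((\log T)^{d-1})$ generators with this property. Also $c_{\gamma}\gg w(r_{\gamma})/(\sqrt X\log T)$. Another application of the Cauchy--Schwarz inequality turns \eqref{classes} into
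\begin{equation}\label{lower}
\mathcal I\gg\frac{T\,\mathcal E}{X(\log T)^{d+1}},\qquad
\mathcal E=\sum_{\fk}\Big(\sum_{\gamma\in\Gamma_{0}}w(r_{\gamma})f\big(n(\gamma)^{-1}\fk\big)\Big)^{2}.
\end{equation}

It remains to bound $\mathcal E$ from below. Let $\fd_{\gamma}$ be the product of the primes of $\cP$ dividing $n(\gamma)$, and write $(n(\gamma))=\fd_{\gamma}\fe_{\gamma}$. For $\fd\in\cD$, we subtract from the terms with $\fd\mid n(\gamma)$ those with $\fd\fp\mid n(\gamma)$ for some further $\fp\in\cP$. Proposition \ref{P3} gives
\begin{equation}\label{sifted}
\sum_{\substack{\gamma\in\Gamma_{0}\\ \fd_{\gamma}=\fd}}w(r_{\gamma})
\geq Z\Big(1-\sum_{\fp\in\cP}\beta(\fp)\Big)\prod_{\fp\mid\fd}\beta(\fp)-O(T^{7\eta}X^{1-\eta_{0}})\gg\frac{X}{\Nm\fd}.
\end{equation}
Here the main term is at least $Z/(4\Nm\fd)$ by \eqref{beta} and the hypothesis on $\cP$. The error term is $O(XT^{-3\eta})$, which is negligible since $\Nm\fd\leq T^{\eta}$.

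Split $\cD$ into $O(\log T)$ sets of the form $\cD_{Q}=\{\fd\in\cD:Q\leq\Nm\fd<2Q\}$. For one of them,
\begin{equation}\label{dyadic}
\sum_{\fd\in\cD_{Q}}\sum_{\fm}f(\fm)f(\fm\fd)\gg\frac{\sqrt Q\,\cS(f)\|f\|^{2}}{\log T}.
\end{equation}
For each integral ideal $\fe$, define the nonnegative function
\[
f_{\fe}(\fk)=\sum_{\substack{\gamma\in\Gamma_{0}\\ \fd_{\gamma}\in\cD_{Q},\ \fe_{\gamma}=\fe}}w(r_{\gamma})f(\fk\fd_{\gamma}^{-1}).
\]
The inner sum in the definition of $\mathcal E$ is at least $\sum_{\fe}f_{\fe}(\fk\fe^{-1})$. Squaring and dropping the cross terms, we get
\[
\mathcal E\geq\sum_{\fe}\|f_{\fe}\|^{2}.
\]
By \eqref{ngamma}, the ideal $(n(\gamma))$ has norm $O(X)$ whenever $w(r_{\gamma})\neq0$. So $f_{\fe}$ vanishes unless $\Nm\fe\ll X/Q$, and there are $O(X/Q)$ such ideals. Two applications of the Cauchy--Schwarz inequality now give
\[
\mathcal E\gg\frac QX\Big\|\sum_{\fe}f_{\fe}\Big\|^{2}\geq\frac{Q}{X\|f\|^{2}}\Big(\sum_{\fk}f(\fk)\sum_{\fe}f_{\fe}(\fk)\Big)^{2}.
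\]
The cofactors $\fe_{\gamma}$ have disappeared from the last sum. By \eqref{sifted} and \eqref{dyadic}, it equals
\[
\sum_{\fd\in\cD_{Q}}\Big(\sum_{\substack{\gamma\in\Gamma_{0}\\ \fd_{\gamma}=\fd}}w(r_{\gamma})\Big)\sum_{\fm}f(\fm)f(\fm\fd)\gg\frac{X\,\cS(f)\|f\|^{2}}{\sqrt Q\log T}.
\]
Thus $\mathcal E\gg X\cS(f)^{2}\|f\|^{2}/(\log T)^{2}$, and \eqref{lower} becomes
\[
\mathcal I\gg\frac{T\,\cS(f)^{2}\|f\|^{2}}{(\log T)^{d+3}}.
\]
Comparison with \eqref{upper} proves the proposition.
\qed

\section{\textbf{Proof of Theorems \ref{T1} and \ref{T2}}}\label{S4}

Fix $0<\epsilon<1/4$. For large $T$, put
\[
K=\tfrac12\log T,\qquad A=(1-3\epsilon)\frac{K\log K}{2\log\log K},\qquad j_{\fp}=\log\frac{\Nm\fp}{A},
\]
and let
\[
\cP=\Big\{\fp:\log\log K<j_{\fp}\leq\frac{\log K}{\log\log K}\Big\}.
\]
The prime ideal theorem gives $\sum_{\Nm\fp\leq x}1/\Nm\fp=\log\log x+c_{F}+O(1/\log x)$. By partial summation,
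\begin{equation}\label{Lambda}
\sum_{\fp\in\cP}\frac{1}{\Nm\fp}=o(1),\qquad
\Lambda:=\sum_{\fp\in\cP}\frac{1}{j_{\fp}\Nm\fp}=(1+o(1))\frac{\log\log K}{\log K}.
\end{equation}
All primes of $\cP$ have norm between $K$ and $K^{2}$. Hence $\cP$ satisfies the hypotheses of Proposition \ref{P2} when $T$ is large.

For $\fp\in\cP$, set
\[
a_{\fp}=\frac{1}{j_{\fp}}\sqrt{\frac{A}{\Nm\fp}}=\frac{e^{-j_{\fp}/2}}{j_{\fp}}.
\]
If $\fm=\prod_{\fp\in\cP}\fp^{e_{\fp}}$ with every $e_{\fp}\in\{-1,0,1\}$, put $f_{0}(\fm)=\prod_{\fp\in\cP}a_{\fp}^{|e_{\fp}|}$. For all other $\fm$, put $f_{0}(\fm)=0$. The weights $a_{\fp}$ are of the type used in \cite{BS}, and the gain from allowing three exponents was found in \cite{BT}. Finally, define
\[
f(\fm)=\begin{cases}f_{0}(\fm)&\text{if }f_{0}(\fm)^{2}\geq e^{-(1-\epsilon)K},\\ 0&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{P4}
For large $T$, the function $f$ is supported on at most $\sqrt T$ ideals, and
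\[
\cS(f)\geq\exp\big((\sqrt{1-3\epsilon}+o(1))\sL(T)\big).
\]
\end{proposition}

To deduce the theorems, take $G=R$ for Theorem \ref{T1} and $G(\lambda)=(R(\lambda+h)-R(\lambda))/h$ for Theorem \ref{T2}. For either sign, \eqref{onesided} holds with
\[
M=\max\Big\{1,\ \sup_{T^{1/4}\leq\lambda\leq T}\frac{\pm G(\lambda)}{\sqrt\lambda}\Big\}.
\]
Propositions \ref{P2} and \ref{P4} give $M\geq\exp((\sqrt{1-3\epsilon}+o(1))\sL(T))$, uniformly in $h$. Since $\epsilon$ is arbitrary, both theorems follow.

\begin{proof}[Proof of Proposition \ref{P4}]
By \eqref{Lambda}, we have $2A\Lambda=(1-3\epsilon+o(1))K$. Therefore
\[
\log\|f_{0}\|^{2}=\sum_{\fp\in\cP}\log(1+2a_{\fp}^{2})\leq\frac{2A\Lambda}{\log\log K}=o(K).
\]
The support of $f$ thus has at most $e^{(1-\epsilon)K}\|f_{0}\|^{2}\leq e^{K}=\sqrt T$ elements.

Let $\fd$ run over all squarefree products of primes of $\cP$, with no restriction on the norm. Then
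\[
\Sigma:=\sum_{\fd}\sum_{\fm}\frac{f_{0}(\fm)f_{0}(\fm\fd)}{\sqrt{\Nm\fd}}=\prod_{\fp\in\cP}\Big(1+2a_{\fp}^{2}+\frac{2a_{\fp}}{\sqrt{\Nm\fp}}\Big).
\]
Choose a pair $(\fm,\fd)$ at random, with probability proportional to its term in $\Sigma$. A given $\fp\in\cP$ divides $\fd$ with probability at most $2a_{\fp}/\sqrt{\Nm\fp}$. It has nonzero exponent in at least one of $\fm$ and $\fm\fd$ with probability at most
\[
2a_{\fp}^{2}+\frac{2a_{\fp}}{\sqrt{\Nm\fp}}=2a_{\fp}^{2}\Big(1+\frac{j_{\fp}}{\sqrt A}\Big)=(2+o(1))a_{\fp}^{2}.
\]
Let $L$ be the sum of $\log(1/a_{\fp}^{2})$ over the primes with the latter property. These summands are positive, and $\log(1/a_{\fp}^{2})=j_{\fp}+2\log j_{\fp}=(1+o(1))j_{\fp}$. Hence, for large $T$,
\[
\mathbb E\,L\leq(2+o(1))\sum_{\fp\in\cP}a_{\fp}^{2}j_{\fp}=(2+o(1))A\Lambda\leq(1-2\epsilon)K.
\]
By Markov's inequality, $L\leq(1-\epsilon)K$ with probability at least $\epsilon$. On this event, $f$ agrees with $f_{0}$ at both $\fm$ and $\fm\fd$. Similarly,
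\[
\mathbb E\log\Nm\fd\leq2\log K\sum_{\fp\in\cP}\frac{2a_{\fp}}{\sqrt{\Nm\fp}}=4\sqrt A\,\Lambda\log K=o(K),
\]
so $\Nm\fd\leq T^{\eta}$ with probability $1-o(1)$. The two events hold together with probability at least $\epsilon/2$. Since $\|f\|\leq\|f_{0}\|$, we obtain
\begin{align*}
\cS(f)\geq\frac{\epsilon}{2}\,\frac{\Sigma}{\|f_{0}\|^{2}}
&=\frac{\epsilon}{2}\prod_{\fp\in\cP}\Big(1+\frac{2a_{\fp}}{(1+2a_{\fp}^{2})\sqrt{\Nm\fp}}\Big)\\
&=\exp\big((2+o(1))\sqrt A\,\Lambda\big).
\end{align*}
By \eqref{Lambda} and $K=\frac12\log T$,
\[
2\sqrt A\,\Lambda=(1+o(1))\sqrt{\frac{2(1-3\epsilon)K\log\log K}{\log K}}=\big(\sqrt{1-3\epsilon}+o(1)\big)\sL(T),
\]
which is the required bound.
\end{proof}

\end{document}
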